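# Sharp Directional Error Bounds and Half-Recycling Rules for Sequential Multiple Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinical trials and online experiments monitor several two-sided hypotheses as data accumulate, and a rejection is usually reported with a sign. For independent normal statistics and a fixed sample size, Shaffer (1980) showed that Holm's procedure keeps the probability of any false rejection or wrong sign below $\alpha$. We settle the sequential version of this problem: the guarantee fails as soon as there is one interim analysis. With $K$ analyses, the worst-case directional familywise error rate is exactly $1-(1-\alpha)e^{-(K-1)\alpha/2}$. With always-valid mixture p-values on $n$ independent streams, the worst-case probability of making no error is of order $n^{-\alpha/2}$. Neither bound can be improved by changing the rule for choosing signs. For every monotone recycling procedure, we give upper and lower bounds that agree to first order: only half of the level of a rejected hypothesis can be passed on. In particular, testing at level $\alpha/\sqrt{mn}$ when $m$ hypotheses remain restores finite-sample control at all times.

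## 1 Introduction

### 1.1 Sign claims in sequential experiments: examples

An investigator who rejects $\theta_i=0$ will usually act on the sign of the estimate. Two settings show how this practice meets repeated analysis of the data.

- *Clinical trials:* A treatment is studied in several disjoint populations, with interim analyses for benefit and harm. When one comparison is concluded, its significance level is transferred to the others.
- *Online experimentation:* A platform runs many A/B tests with no fixed horizon. Each test ends by naming a winner, and the tests with the smallest effects tend to end last.

In both settings a wrong sign can be more costly than a false rejection. The relevant criterion is the probability of making either kind of error at any time.

### 1.2 Existing results

Two lines of work bear on this criterion.

The first concerns directional errors at a fixed sample size. Shaffer (1980) proved that the procedure of Holm (1979) controls them for independent statistics in a class that includes the normal family, and gave a Cauchy counterexample. Liu (1997) and Finner (1999) covered step-up and closed tests. Sarkar et al. (2004), Guo and Romano (2015), Grandhi et al. (2019) and Heller and Solari (2024) obtained results under monotone likelihood ratio conditions. Without distributional assumptions, one can apply Holm's procedure to the $2n$ one-sided hypotheses, and Bauer et al. (1986) showed that little more is possible. The resulting two-sided levels are $2\alpha/(n+m)$ when $m$ parameters remain, which is less than twice the Bonferroni level.

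The second line extends Holm's procedure and its relatives to accumulating data. It includes group sequential methods (Liu and Anderson, 2008; Ye et al., 2013; Maurer and Bretz, 2013; Xi and Tamhane, 2015), fully sequential methods (Bartroff and Lai, 2010; De and Baron, 2012; Bartroff and Song, 2014), and methods based on always-valid p-values or e-processes (Johari et al., 2022; Hartog and Lei, 2025). Their familywise guarantees concern the rejection of true null hypotheses. Yao et al. (2025) allow sequential sign claims, but control the expected proportion of wrong claims.

This leaves open whether Shaffer's guarantee survives interim analyses and, if not, what should replace it. We know of no earlier answer, even for two independent normal streams.

### 1.3 The cost of waiting for a small effect

In a single analysis, an effect small enough to receive the wrong sign is unlikely to be detected, so it rarely releases its level to other hypotheses. This trade-off underlies the fixed-sample results.

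Sequential sampling removes the trade-off. Take one null stream and one stream with a tiny positive effect. For a long time the second stream looks null, and at level $\alpha/2$ it receives a negative sign with probability about $\alpha/4$. It is nevertheless rejected eventually, after which the null stream is tested at level $\alpha$. The total error is about $\alpha+\alpha/4$. The results below make this calculation rigorous and show that, to first order, there is no other source of excess.

### 1.4 A preview of the results and contributions

Firstly, we prove a finite-sample bound for every monotone recycling procedure applied to independent streams (Theorem 1). A stream is charged only for the looks at which it remains undecided, and a stream that is later correctly rejected is charged for only one tail.

Secondly, we find the exact worst case of Holm's procedure for any number of looks and any limits on error spending (Theorem 2). With one look, the formula returns Shaffer's value $\alpha$.

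Thirdly, we show that under open-ended monitoring the worst-case error of Holm's procedure tends to one as $n$ grows (Theorem 3). This also holds for every procedure that rejects at least as early, whatever signs it announces.

Finally, we give a budget condition on step-down levels that is sufficient for control and necessary to first order (Theorem 4). It allows final levels of order $\alpha/\sqrt n$ or $\alpha/\log n$, with no level below Bonferroni's. The one-sided approach gives a final level of only $2\alpha/(n+1)$.

Section 2 describes the protocol, Section 3 states the results, and Section 4 evaluates them numerically. The Supplement contains all proofs and two further counterexamples.

## 2 Basics of the Testing Protocol

### 2.1 Recycling procedures with optional stopping

There are $n$ data streams with real parameters $\theta_1,\dots,\theta_n$. They are examined at looks $t=1,\dots,K$, where $K$ may be infinite. The amount of data available from each stream at each look is fixed in advance and may differ across streams. At look $t$, stream $i$ supplies a two-sided p-value $p_t^i\in(0,1]$ and a sign $d_t^i\in\{-1,+1\}$, both computed from its own data.

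A *recycling procedure* is specified by levels $\alpha_i(R)\in[0,1)$, defined for sets $R$ not containing $i$ and nondecreasing in $R$. Here $R$ represents the hypotheses already rejected.

> **Algorithm 1.** Set $R_0=\emptyset$. At each look $t$:
>
> **Step 1.** Set $R=R_{t-1}$.
>
> **Step 2.** While some $i\notin R$ has $p_t^i\le\alpha_i(R)$, add $i$ to $R$ and announce the sign $d_t^i$.
>
> **Step 3.** Set $R_t=R$.

By monotonicity, $R_t$ is the smallest set $R\supseteq R_{t-1}$ such that $p_t^i>\alpha_i(R)$ for all $i\notin R$. The order of additions in Step 2 is therefore irrelevant. This is the sequential rejection scheme of Goeman and Solari (2010). It includes fixed-sequence tests and the graphical procedures of Bretz et al. (2009).

A *step-down procedure* has $\alpha_i(R)=a_{n-|R|}$ for constants $1>a_1\ge\dots\ge a_n>0$. Thus $a_m$ is the level used when $m$ hypotheses remain. Holm's procedure has $a_m=\alpha/m$, where $\alpha\in(0,1)$.

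### 2.2 Familywise error rate with directional errors

An announcement for stream $i$ is *wrong* if it differs from $\operatorname{sgn}\theta_i$. We set $\operatorname{sgn}0=0$, so every rejection of a true null is wrong. The mixed directional familywise error rate is

$$\mathrm{mdFWER}(\theta)=\Pr_\theta(\text{some announcement is wrong}).$$

Ending the experiment early only removes announcements. Upper bounds on the mdFWER therefore hold under any rule for stopping the experiment.

Our lower bounds apply to a wider class of procedures.

**Definition 1.** A procedure *dominates* a recycling procedure if, by every look $t$, it has announced a sign for each member of $R_t$. Its announcements are irrevocable. They may use all data available at the time and independent randomization.

## 3 Directional Error Bounds and Half-Recycling

### 3.1 Conditions on the individual tests

Consider one stream and nondecreasing levels $c=(c_1,\dots,c_t)$, none exceeding the largest level of the procedure. For $s\le t$, define

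$$V_s=\{p_u>c_u\text{ for all }u\le s\},\qquad W_s^\pm=V_{s-1}\cap\{p_s\le c_s,\ d_s=\pm1\}.$$

On $V_s$ the stream is undecided after look $s$. On $W_s^\pm$ it is first rejected at look $s$, with the indicated sign. The null error spent along $c$ is

$$e(c)=2\max\Big\{\sum_{s\le t}\Pr_0(W_s^+),\ \sum_{s\le t}\Pr_0(W_s^-)\Big\},$$

with $e=0$ for the empty sequence. We write $e_i$ when the stream must be named.

**Condition 1.** The streams are independent.

**Condition 2.** There are constants $0<\eta_1\le\eta_2\le\dots\le1$, with $\eta_K=1$ if $K<\infty$, such that $e_i(c_1,\dots,c_t)\le\eta_tc_t$ for all $i$, $t$ and $c$.

**Condition 3.** For every stream, all $t$ and $c$, and every $\theta>0$,

$$\Pr_\theta(W_t^-)\Pr_0(V_t)\le\Pr_0(W_t^-)\Pr_\theta(V_t).$$

The same holds for $\theta<0$ with $W_t^+$ in place of $W_t^-$.

With $\eta_t\equiv1$, Condition 2 is the validity of an equal-tailed sequential test. Smaller values of $\eta_t$ limit the fraction of the level spent by look $t$. Condition 3 says that the odds of a wrong sign against remaining undecided are largest at the null. It is a sequential counterpart of Assumption A.2 of Guo and Romano (2015).

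A *normal stream* is a process $X(u)=\theta u+Z(u)$, with $Z$ a standard Brownian motion, observed on $[0,N_t]$ at look $t$, where $0<N_1<N_2<\cdots$. Tests based on sums of independent normal observations are a special case. A test is *symmetric* if $p_t$ is unchanged under $X\mapsto-X$ and $d_t$ is the sign of $X(N_t)$. A test has *look-back* if $p_t$ is nonincreasing in $t$, as for the sequential p-values of Liu and Anderson (2008) and Johari et al. (2022).

**Proposition 1.** Conditions 2 and 3 hold in each of the following cases.

(a) The likelihood ratio of $\theta$ to $0$ at look $t$ is a function of a statistic $S_t$, nondecreasing for $\theta>0$ and nonincreasing for $\theta<0$. The test has the form

$$\{p_t\le a,\ d_t=+1\}=\{S_t\ge u_t(a)\},\qquad\{p_t\le a,\ d_t=-1\}=\{S_t\le l_t(a)\},$$

and each of the two boundaries is crossed by look $t$ with null probability at most $\eta_ta/2$.

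(b) The stream is normal, the test is symmetric, and $\Pr_0(\min_{s\le t}p_s\le a)\le\eta_ta$.

Part (a) covers boundary tests in one-parameter exponential families. Part (b) also permits look-back.

### 3.2 Charging each stream for its undecided looks

A *rejection order* is a possibly empty sequence $i_1,\dots,i_L$ of distinct indices such that

$$x_k:=\alpha_{i_k}(\{i_1,\dots,i_{k-1}\})>0,\qquad k=1,\dots,L.$$

A chain of sets $r=(r_1\subseteq\dots\subseteq r_t)$ is *attainable* if its members are initial segments of one rejection order. Given such a chain, let $\ell_i$ be the number of looks $s\le t$ with $i\notin r_s$. The *charge* of stream $i$ is

$$q_i=e_i\big(\alpha_i(r_1),\dots,\alpha_i(r_{\ell_i})\big).$$

It is zero if $\ell_i=0$. Otherwise Condition 2 gives $q_i\le\eta_{\ell_i}\alpha_i(r_{\ell_i})$.

**Theorem 1.** Under Conditions 1–3, every recycling procedure satisfies, for all $\theta$ and all finite $t\le K$,

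$$\Pr_\theta(\text{no wrong announcement by look }t)\ \ge\ \min_r\ \prod_{i\in r_t}\Big(1-\frac{q_i}{2-q_i}\Big)\prod_{i\notin r_t}(1-q_i).\tag{1}$$

The minimum is over attainable chains of length $t$.

The proof compares the procedure with an oracle that makes only correct rejections. It then freezes all streams that the oracle leaves undecided. Yao et al. (2025) use a related leave-one-sequence-out argument, in which one stream is forced to be selected. Freezing all undecided streams together is what produces the product in (1).

### 3.3 The exact worst case of Holm's procedure

**Theorem 2.** Let $K<\infty$, and put

$$\alpha^*=1-(1-\alpha)\exp\Big(-\frac\alpha2\sum_{t<K}\eta_t\Big).$$

(a) Under Conditions 1–3, Holm's procedure has $\mathrm{mdFWER}(\theta)\le\alpha^*$ for all $n$ and $\theta$.

(b) For every $\delta>0$ there are an integer $n$ and $n$ normal streams satisfying Conditions 1–3 such that every procedure dominating Holm's has $\sup_\theta\mathrm{mdFWER}(\theta)\ge\alpha^*-\delta$. The streams can share the same times $N_t$ and the same symmetric look-back test.

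(c) The lower bound in (b) also holds with tests that use only the current statistic, if the tests may differ across streams.

With unrestricted spending, the worst case is thus $1-(1-\alpha)e^{-(K-1)\alpha/2}$, or about $(K+1)\alpha/2$. Part (b) covers the Hochberg and Hommel procedures applied to the same p-values.

The failure is not confined to specially chosen times $N_t$. Section B.1 shows that every look-back boundary test of exact size fails already for $n=2$, although the excess may be small.

### 3.4 Open-ended monitoring

For a rejection order with $L\le n-1$, put $y_i=\alpha_i(\{i_1,\dots,i_L\})$ for each index $i$ outside the order. The minima in the next theorem range over these orders.

**Theorem 3.** (a) Under Conditions 1–3, for any $K\le\infty$ and all $\theta$,

$$1-\mathrm{mdFWER}(\theta)\ \ge\ \min\ \prod_{k=1}^L\Big(1-\frac{x_k}{2-x_k}\Big)\prod_i(1-y_i).\tag{2}$$

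(b) Let $K=\infty$. Consider independent normal streams with common times $N_t$ and a common symmetric look-back test. Suppose that $F(a):=\lim_t\Pr_0(p_t\le a)\le a$, and that $p_t\to0$ in probability whenever $\theta\ne0$. Then every procedure dominating the recycling procedure satisfies

$$\inf_\theta\{1-\mathrm{mdFWER}(\theta)\}\ \le\ \min\ \prod_{k=1}^L\Big(1-\frac{F(x_k)}2\Big)\prod_i\big(1-F(y_i)\big).\tag{3}$$

A standard example is the normal mixture test of Robbins (1970), with $N_t\to\infty$ and

$$p_t=\Big\{\sup_{u\le N_t}\Lambda(u)\Big\}^{-1},\qquad\Lambda(u)=(1+u)^{-1/2}\exp\Big\{\frac{X(u)^2}{2(1+u)}\Big\}.$$

Under the null, $\Lambda$ is a continuous martingale that starts at one and tends to zero, so $F(a)=a$. For $\theta\ne0$ it tends to infinity. For Holm's procedure with this test, Theorem 3 gives

$$(1-\alpha)\prod_{j=2}^n\Big(1-\frac{\alpha}{2j-\alpha}\Big)\ \le\ \inf_\theta\{1-\mathrm{mdFWER}(\theta)\}\ \le\ (1-\alpha)\prod_{j=2}^n\Big(1-\frac{\alpha}{2j}\Big).\tag{4}$$

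Both sides are of order $n^{-\alpha/2}$. The worst-case mdFWER therefore tends to one, while the ordinary familywise error rate stays at most $\alpha$.

**Remark 1.** For the fixed-sequence procedure at constant level $a$, with the same test, (2) and (3) give a worst case of $(n+1)a/2+O(a^2)$ for fixed $n$. At a fixed sample size, Grandhi et al. (2019) obtain the bound $a$ under independence and $(n+1)a/2$ under arbitrary dependence. To first order, monitoring alone reaches the latter bound.

### 3.5 Half-recycling rules

For a step-down procedure, define the budget

$$B=\max_{1\le m\le n}\Big\{ma_m+\frac12\sum_{j>m}a_j\Big\}.$$

Holm's levels satisfy $ma_m=\alpha$ and leave nothing for the second term. We call a procedure with $B\le\alpha$ a *half-recycling rule*, since each rejected hypothesis permanently retains half of its level.

**Theorem 4.** (a) Under Conditions 1–3, every step-down procedure has $\mathrm{mdFWER}(\theta)\le B$ for all $\theta$ and all $K\le\infty$.

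(b) In the setting of Theorem 3(b) with $F(a)=a$, every procedure dominating it has $\sup_\theta\mathrm{mdFWER}(\theta)\ge1-e^{-B}$.

(c) The levels $a_m=\alpha/\sqrt{mn}$ have $B\le\alpha$. For $n\ge2$ and $\gamma\in[0,1]$, the levels $a_m=\gamma\alpha/m+(1-\gamma)\alpha/n$ have $B\le\alpha$ if and only if

$$\gamma\le\gamma_n:=\frac{n-1}{nh_n-1},\qquad h_n=\sum_{j=1}^n\frac1j.$$

Thus $B\le\alpha$ is sufficient for control, and $B\le-\log(1-\alpha)=\alpha+O(\alpha^2)$ is necessary, uniformly in $n$. The first rule in (c) is the geometric mean of the Holm and Bonferroni levels. The second is the truncated Holm procedure of Dmitrienko et al. (2008), with $\gamma_2=1/2$ and $\gamma_n\sim1/\log n$.

**Remark 2.** Full recycling is safe if a recycled level is never applied to past looks. Precisely, suppose that $e_i(c)\le\sum_sw_sc_s$ for nonnegative weights that are common to all streams and sum to at most one. Suppose also that $\sum_{i\notin R}\alpha_i(R)\le\alpha$ for all $R$. Then $\sum_iq_i\le\alpha$ for every chain, so under Conditions 1 and 3, (1) gives $\mathrm{mdFWER}\le\alpha$. One example is to test the current statistic at nominal level $w_t\alpha_i(R)$ at look $t$.

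## 4 Numerical Illustrations

All values in this section are evaluations of the formulas above at $\alpha=0.05$. Theorem 2 gives the following worst cases for Holm's procedure.

| Number of looks $K$ | 1 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|
| $\eta_t=1$ | 0.050 | 0.073 | 0.096 | 0.140 | 0.241 |
| $\eta_t=t/K$ | 0.050 | 0.062 | 0.073 | 0.096 | 0.151 |

These are suprema over $n$ and over the times $N_t$. They are approached with small effects and widely separated looks, so a particular design may have a much smaller error.

Designs that spend little early are nearly safe. The O'Brien–Fleming-type function of Lan and DeMets (1983), with one interim look at half the information, has $\eta_1\approx0.061$. Theorem 2(a) bounds its mdFWER by $0.052$ for every $n$.

For the mixture test, (4) brackets the worst-case mdFWER closely.

| Number of streams $n$ | 2 | 10 | 100 | 1000 |
|---|---|---|---|---|
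| Lower bound | 0.0619 | 0.0949 | 0.1446 | 0.1924 |
| Upper bound | 0.0620 | 0.0952 | 0.1449 | 0.1927 |

At $n=100$, the final level $a_1$ is $0.0005$ for Bonferroni and about $0.001$ for Holm's procedure on the one-sided hypotheses. It is $0.005$ for the square-root rule and about $0.010$ for the truncated rule with $\gamma=\gamma_n$.

## 5 Conclusion and Discussion

Shaffer's guarantee does not extend to sequential analysis. For independent streams, we have found the exact worst case of Holm's procedure with any number of looks. We have also identified, to first order, all step-down procedures that remain valid under open-ended monitoring.

The results have three limits. First, for fixed $n$ a second-order gap remains between (2) and (3). Second, the upper bounds require sampling schedules fixed in advance. Section B.2 shows that this is necessary: if streams can be paused in response to the data, all valid step-down levels are $O(\alpha/n)$ for small $\alpha$. Third, we do not prove upper bounds for dependent streams. Whether half-recycling remains valid for correlated normal streams, such as comparisons with a shared control, is an open question.

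---

# Supplement

## A Proofs

### A.1 Proof of Proposition 1

It suffices to check Condition 3 for $\theta>0$, since the other case is symmetric.

*Part (a).* The events $W_s^+$, $s\le t$, are disjoint. Since $c_s\le c_t$, each is contained in $\{S_s\ge u_s(c_t)\}$. Their null probabilities therefore sum to at most $\eta_tc_t/2$. The same holds for the $W_s^-$, which gives Condition 2.

We have $S_t\le l_t(c_t)$ on $W_t^-$ and $S_t>l_t(c_t)$ on $V_t$. Every value of the likelihood ratio on $W_t^-$ is thus at most every value on $V_t$. Integrating gives Condition 3.

*Part (b).* Symmetry gives $\Pr_0(W_s^+)=\Pr_0(W_s^-)$. Hence $e(c)=1-\Pr_0(V_t)\le\eta_tc_t$.

The likelihood ratio at look $t$ is $\lambda e^{\theta X(N_t)}$, where $\lambda=e^{-\theta^2N_t/2}$. On $W_t^-$ we have $X(N_t)\le0$, so $\Pr_\theta(W_t^-)\le\lambda\Pr_0(W_t^-)$. The event $V_t$ is invariant under $X\mapsto-X$, so

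$$\Pr_\theta(V_t)=\lambda\,\mathbb E_0\big[\cosh\{\theta X(N_t)\}\,\mathbf 1_{V_t}\big]\ge\lambda\Pr_0(V_t).$$

These two inequalities give Condition 3. ∎

### A.2 Proof of Theorem 1

Fix $\theta$.

**Part 1. An oracle procedure.** Run Algorithm 1, but add $i$ in Step 2 only if, in addition, $d_t^i=\operatorname{sgn}\theta_i$. Call the resulting sets $R_t^*$. As before, they do not depend on the order of additions. They contain no null index. They form an attainable chain because the p-values are positive. Define

$$G_t=\{p_s^i>\alpha_i(R_s^*)\text{ for all }s\le t\text{ and all }i\notin R_s^*\},$$

and let $G_0$ be the whole sample space.

Every addition made by the oracle is a permissible step of the real procedure. On $G_t$, the real procedure has nothing further to add at any look $s\le t$. By induction, $R_s=R_s^*$ for $s\le t$, and all announcements are correct. It therefore suffices to bound $\Pr_\theta(G_t)$ from below.

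**Part 2. Freezing the undecided streams.** Fix a chain $r=(r_1,\dots,r_t)$. For $i\notin r_s$, define $V_s^i$ and $W_s^{i,\pm}$ using the levels $\alpha_i(r_1),\dots,\alpha_i(r_s)$. Let $Y_s^i$ be the event of a wrong rejection at look $s$:

$$Y_s^i=\begin{cases}W_s^{i,-},&\theta_i>0,\\ W_s^{i,+},&\theta_i<0,\\ W_s^{i,+}\cup W_s^{i,-},&\theta_i=0.\end{cases}$$

Let $A_r=\{R_s^*=r_s\text{ for all }s\le t\}$. Let $C_r$ be the event that both of the following hold:

- the oracle produces $r$ when it is forbidden to add indices outside $r_t$;
- $p_s^j>\alpha_j(r_s)$ for all $s<t$ and $j\in r_t\setminus r_s$.

The event $C_r$ depends only on the streams in $r_t$. We claim that

$$A_r\cap G_{t-1}=C_r\cap\bigcap_{i\notin r_t}(V_t^i\cup Y_t^i),\qquad A_r\cap G_t=C_r\cap\bigcap_{i\notin r_t}V_t^i.\tag{A.1}$$

On $A_r\cap G_{t-1}$, the oracle adds no index outside $r_t$, so the prohibition has no effect and $C_r$ holds. For each $i\notin r_t$, the event $V_{t-1}^i$ holds and the oracle cannot add $i$ at look $t$. Together these two facts are exactly $V_t^i\cup Y_t^i$.

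Conversely, suppose the right side of the first identity holds. The restricted run consists of permissible oracle steps, and at the end of each look no forbidden index is eligible. It is therefore a complete oracle run, and $A_r\cap G_{t-1}$ holds. The second identity follows by also requiring $p_t^i>\alpha_i(r_t)$ for $i\notin r_t$.

**Part 3. Comparison with the null.** Condition 2 gives $\Pr_0(V_s^i)\ge1-\alpha_i(r_s)>0$. Put

$$\pi_s^i=\frac{\Pr_0(V_s^i)}{\Pr_0(V_s^i)+\Pr_0(Y_s^i)},\qquad\Pi_t(r)=\prod_{s\le t}\prod_{i\notin r_s}\pi_s^i.$$

Note that $\pi_s^i$ depends on the chain only through $r_1,\dots,r_s$. Condition 3 gives

$$\Pr_{\theta_i}(V_t^i)\ge\pi_t^i\Pr_{\theta_i}(V_t^i\cup Y_t^i),$$

and this is an equality when $\theta_i=0$. By (A.1) and independence,

$$\frac{\Pr_\theta(A_r\cap G_t)}{\Pi_t(r)}\ \ge\ \frac{\Pr_\theta(A_r\cap G_{t-1})}{\Pi_{t-1}(r_1,\dots,r_{t-1})}.$$

Summing over $r$ and iterating in $t$ yields $\mathbb E_\theta[\mathbf 1_{G_t}/\Pi_t(R_1^*,\dots,R_t^*)]\ge1$. Hence $\Pr_\theta(G_t)\ge\min_r\Pi_t(r)$, where $r$ ranges over attainable chains containing no null index.

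**Part 4. Telescoping.** For such a chain, write $\Pi_t(r)=\prod_i\prod_{s\le\ell_i}\pi_s^i$.

If $\theta_i=0$, then $i\notin r_t$ and $\pi_s^i=\Pr_0(V_s^i)/\Pr_0(V_{s-1}^i)$. The inner product equals $\Pr_0(V_t^i)$, which is at least $1-q_i$.

If $\theta_i\ne0$, let $z_s=\sum_{v\le s}\Pr_0(Y_v^i)$. Let $u$ be the null probability of a first rejection with sign $\operatorname{sgn}\theta_i$ by look $\ell_i$. Both $u$ and $z_{\ell_i}$ are at most $q_i/2$. For $s\le\ell_i$ we have $\Pr_0(V_s^i)\ge1-u-z_s>0$. Therefore

$$\prod_{s\le\ell_i}\pi_s^i\ \ge\ \prod_{s\le\ell_i}\frac{1-u-z_s}{1-u-z_{s-1}}=1-\frac{z_{\ell_i}}{1-u}\ \ge\ 1-\frac{q_i}{2-q_i}\ \ge\ 1-q_i.$$

Multiplying these bounds over $i$ proves (1). ∎

### A.3 A lemma for the lower bounds

Consider a recycling procedure applied to independent normal streams with common times $N_t$. Choose looks $t_1<\dots<t_{L+1}$ and a partition $J_1,\dots,J_{L+1}$ of the indices. Put $r_k=J_1\cup\dots\cup J_{k-1}$, so that $r_1=\emptyset$. For $i\in J_k$, define

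$$Q_i=\{p_{t_k}^i\le\alpha_i(r_k)\},\qquad\kappa_i=\Pr_0(Q_i).$$

**Lemma A.1.** Let $\varepsilon>0$. Suppose that for every $k\le L$ there is $\mu_k>0$ such that

$$\mu_k\sqrt{N_{t_k}}\le\varepsilon\quad\text{and}\quad\Pr_{\pm\mu_k}\{p_{t_{k+1}}^i\le\alpha_i(r_k)\}\ge1-\varepsilon\ \text{ for all }i\in J_k.\tag{A.2}$$

Then for every dominating procedure there is a $\theta$ with

$$1-\mathrm{mdFWER}(\theta)\le\prod_{i\notin J_{L+1}}\Big(1-\frac{\kappa_i}2\Big)\prod_{i\in J_{L+1}}(1-\kappa_i)+2n\varepsilon.$$

*Proof.* Let the $\xi_i$ be independent fair signs. Set $\theta_i=\xi_i\mu_k$ for $i\in J_k$ with $k\le L$, and $\theta_i=0$ for $i\in J_{L+1}$. Let $P$ be the joint law of the signs, the data and any randomization. It suffices to bound the $P$-probability of making no error.

Let $E$ be the intersection of the events in (A.2), so that $P(E)\ge1-n\varepsilon$. On $E$, monotonicity of the levels and induction give $R_{t_k}\supseteq r_k$ for all $k\le L+1$. Consequently, for $i\in J_k$, the event $E\cap Q_i$ forces $i\in R_{t_k}$.

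For $i\in J_k$, let $D_i$ be the sign announced by the dominating procedure by look $t_k$, with $D_i=0$ if there is none. If $E$ holds and there is no error, then the following event holds:

$$A=\bigcap_{i\in J_{L+1}}Q_i^c\ \cap\bigcap_{i\notin J_{L+1}}\big(Q_i^c\cup\{D_i=\xi_i\}\big).$$

Define a second law $\widetilde P$ by delaying the drifts:

$$X^i(u)=Z^i(u)+\xi_i\mu_k(u-N_{t_k})_+,\qquad i\in J_k,\ k\le L.$$

Given $\xi$, the two laws of stream $i$ differ by a drift of size $\mu_k$ on $[0,N_{t_k}]$. Their total variation distance is $2\Phi(\mu_k\sqrt{N_{t_k}}/2)-1\le\varepsilon$, where $\Phi$ is the standard normal distribution function. Hence $P(A)\le\widetilde P(A)+n\varepsilon$.

Under $\widetilde P$, each $Q_i$ is determined by $Z^i$. These events are independent and have probabilities $\kappa_i$. The data available at look $t_k$ involve $\xi_j$ only for $j\in r_k$. Thus no $D_i$ with $i\in J_1\cup\dots\cup J_k$ depends on the signs of the streams in $J_k,\dots,J_L$.

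Condition on all the $Z^i$ and on the randomization. Average $\mathbf 1_A$ over the signs in $J_L$, then over those in $J_{L-1}$, and so on. Each $i\notin J_{L+1}$ contributes a factor of at most $1-\mathbf 1_{Q_i}/2$. Taking expectations gives

$$\widetilde P(A)\le\prod_{i\notin J_{L+1}}(1-\kappa_i/2)\prod_{i\in J_{L+1}}(1-\kappa_i).$$

Adding $P(E^c)$ and the total variation term proves the lemma. ∎

### A.4 Proof of Theorem 2

*Part (a).* Apply Theorem 1 with $t=K$, and write $m_s=n-|r_s|$. If $m_1=0$, the product in (1) equals one. Otherwise let $T$ be the last look with $m_T\ge1$. The streams outside $r_T$ contribute at least $(1-\alpha/m_T)^{m_T}\ge1-\alpha$.

For $1\le s<T$, there are $m_s-m_{s+1}\le m_s-1$ streams with $\ell_i=s$. Each has $q_i\le\eta_s\alpha/m_s$, so

$$1-\frac{q_i}{2-q_i}=\Big(1+\frac{q_i}{2(1-q_i)}\Big)^{-1}\ge\exp\Big(-\frac{\eta_s\alpha}{2(m_s-\eta_s\alpha)}\Big).$$

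Since $m_s-1\le m_s-\eta_s\alpha$, these streams together contribute at least $e^{-\eta_s\alpha/2}$. Multiplying over $s<T$ proves (a).

*Part (b).* Choose $0=\zeta_0<\zeta_1<\dots<\zeta_K=1$ with $\zeta_t\le\eta_t$. Put

$$P_s=2\Phi\Big(-\frac{|X(N_s)|}{\sqrt{N_s}}\Big),\qquad g_s(a)=\frac{(\zeta_s-\zeta_{s-1})a}{1-\zeta_{s-1}a}.$$

Each $g_s$ is continuous and strictly increasing on $[0,1]$, with $g_s(0)=0$. Let $p_t$ be the smallest $a\le1$ such that $P_s\le g_s(a)$ for some $s\le t$, and let $p_t=1$ if there is none. With the sign of $X(N_t)$, this is a symmetric look-back test.

The inequality of Šidák (1967) states that any centered normal vector $U$ satisfies $\Pr(|U_s|\le b_s\text{ for all }s)\ge\prod_s\Pr(|U_s|\le b_s)$. Hence

$$\Pr_0(p_t>a)\ge\prod_{s\le t}\{1-g_s(a)\}=1-\zeta_ta.$$

Proposition 1(b) now gives Conditions 2 and 3. Take $N_s=M^s$. As $M\to\infty$, the null correlations between different looks vanish, so $\Pr_0(p_t\le a)\to\zeta_ta$.

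Fix an integer $b\ge2$, and put $m_k=b^{K-k}$ and $n=m_1$. Apply Lemma A.1 with $L=K-1$, $t_k=k$, $|J_k|=m_k-m_{k+1}$ for $k<K$, and $|J_K|=1$. Then $\alpha_i(r_k)=\alpha/m_k$ for $i\in J_k$. Choose $\mu_k=M^{-k/2-1/4}$, so that

$$\mu_k\sqrt{N_k}=M^{-1/4},\qquad\mu_k\sqrt{N_{k+1}}=M^{1/4}.$$

For any $\varepsilon>0$, (A.2) holds once $M$ is large. As $M\to\infty$ and then $\varepsilon\to0$, the bound in the lemma tends to

$$(1-\alpha)\prod_{k<K}\Big(1-\frac{\zeta_k\alpha}{2m_k}\Big)^{m_k(1-1/b)}\le(1-\alpha)\exp\Big\{-\Big(1-\frac1b\Big)\frac\alpha2\sum_{k<K}\zeta_k\Big\}.$$

Taking $b$ large and each $\zeta_k$ close to $\eta_k$ proves (b).

*Part (c).* Keep the construction and change the tests. For $i\in J_k$ with $k<K$, set

$$p_k^i=\min\{1,P_k/\zeta_k\},\qquad p_{k+1}^i=\min\{1,P_{k+1}/(\zeta_{k+1}-\zeta_k)\}.$$

For $i\in J_K$, set $p_K^i=P_K$. Let all other p-values equal one. The union bound and Proposition 1(b) give Conditions 2 and 3. We have $\kappa_i=\zeta_k\alpha/m_k$ for $i\in J_k$, and (A.2) holds as before. The same limit follows. ∎

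### A.5 Proof of Theorem 3

*Part (a).* Take an attainable chain of length $t$, and list $r_t$ in its rejection order $i_1,\dots,i_L$. Any member of the chain that omits $i_k$ is contained in $\{i_1,\dots,i_{k-1}\}$. Hence $q_{i_k}\le x_k$. Likewise $q_i\le y_i$ for $i\notin r_t$.

If $L=n$, delete the last index from the order. This replaces the factor $1-x_n/(2-x_n)$ by the smaller factor $1-x_n$. The right side of (1) is therefore at least that of (2). If $K=\infty$, let $t\to\infty$.

*Part (b).* Fix a rejection order and $\varepsilon>0$. Let $J_k=\{i_k\}$ for $k\le L$, and let $J_{L+1}$ contain the other indices. Choose $t_1$ so that $\Pr_0(p_t\le a)\ge F(a)-\varepsilon$ for all $t\ge t_1$ and for each of the finitely many values $a=x_k$ and $a=y_i$.

Given $t_k$, put $\mu_k=\varepsilon/\sqrt{N_{t_k}}$. Since $x_k>0$ and $p_t\to0$ in probability under $\pm\mu_k$, some $t_{k+1}>t_k$ satisfies (A.2). Apply Lemma A.1 and let $\varepsilon\to0$. This proves (3).

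For a step-down procedure, an order leaving $m$ hypotheses has $(x_1,\dots,x_L)=(a_n,\dots,a_{m+1})$ and $y_i=a_m$. For Holm's levels with $F(a)=a$, the inequality $(1-\alpha/m)^m\ge1-\alpha$ shows that both minima occur at $m=1$. This gives (4). ∎

### A.6 Proof of Theorem 4

*Part (a).* We may assume $B<1$. By Theorem 3(a), it suffices to show that, for each $m$,

$$(1-a_m)^m\prod_{j>m}\Big(1-\frac{a_j}{2-a_j}\Big)\ge1-ma_m-\frac12\sum_{j>m}a_j.$$

Start from $(1-a_m)^m\ge1-ma_m$, and include the other factors one at a time. Whenever $x\ge a/2$,

$$(1-x)\Big(1-\frac a{2-a}\Big)=1-x-\frac{a(1-x)}{2-a}\ge1-x-\frac a2.$$

At every step the accumulated value $x$ satisfies $x\ge ma_m\ge a_j$, so this inequality applies.

*Part (b).* Let $m$ attain the maximum defining $B$. Then (3) is at most $(1-a_m)^m\prod_{j>m}(1-a_j/2)\le e^{-B}$.

*Part (c).* Since $1/(2\sqrt j)\le\sqrt j-\sqrt{j-1}$, the square-root levels satisfy

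$$ma_m+\frac12\sum_{j>m}a_j=\frac\alpha{\sqrt n}\Big(\sqrt m+\sum_{j>m}\frac1{2\sqrt j}\Big)\le\alpha.$$

For the truncated levels,

$$ma_m+\frac12\sum_{j>m}a_j=\alpha+\frac\alpha2\Big\{\gamma(h_n-h_m)-(1-\gamma)\frac{n-m}n\Big\}.$$

This equals $\alpha$ at $m=n$. For $m<n$, the ratio $(h_n-h_m)/(n-m)$ is the average of $1/j$ over $m<j\le n$, and it is largest at $m=1$. Thus $B\le\alpha$ if and only if $\gamma n(h_n-1)\le(1-\gamma)(n-1)$. This is the condition $\gamma\le\gamma_n$. ∎

## B Counterexamples

### B.1 Every look-back boundary test of exact size fails

**Proposition B.1.** Consider two independent normal streams with common times $N_1<\dots<N_K$, where $2\le K<\infty$, and a common symmetric look-back test with $\Pr_0(p_K\le\alpha)=\alpha$. Suppose there is a finite $b>0$ such that $p_t\le\alpha/2$ whenever $|X(N_t)|\ge b\sqrt{N_t}$, for $t=1$ and $t=K$. Then Holm's procedure has $\mathrm{mdFWER}(0,\mu)>\alpha$ for all sufficiently large $\mu$.

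The hypotheses hold for the sequential p-values of exact two-sided Pocock and O'Brien–Fleming designs, with any spacing of the looks.

*Proof.* Define

$$E_1=\{p_K^1\le\alpha\},\quad E_2=\{X^2(N_1)\le-b\sqrt{N_1}\},\quad E_3=\{X^2(N_K)<b\sqrt{N_K}\},$$

where superscripts label the streams. On $E_2$, stream 2 receives the wrong sign at the first look. On $E_1\setminus E_3$, stream 2 is rejected by look $K$, and hence so is the null stream. By independence,

$$\mathrm{mdFWER}(0,\mu)\ge\Pr(E_1\cup E_2)-\Pr(E_3)=\alpha+(1-\alpha)\Phi\big(-b-\mu\sqrt{N_1}\big)-\Phi\big(b-\mu\sqrt{N_K}\big).$$

As $\mu\to\infty$, the logarithms of the two normal tails are asymptotic to $-\mu^2N_1/2$ and $-\mu^2N_K/2$. Since $N_1<N_K$, the first tail dominates. ∎

### B.2 Data-dependent sampling

Suppose the investigator may pause a stream after seeing the data. A paused stream keeps its latest p-value and sign, and it can still be rejected when its level rises.

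**Proposition B.2.** In the setting of Theorem 3(b), the supremum of the mdFWER of a step-down procedure, over $\theta$ and over pausing rules, is at least

$$\tfrac12\big\{1-(1-F(a_1))^n\big\}.$$

*Proof.* Let $\theta_i=\xi_i\mu$, where $\mu>0$ and the $\xi_i$ are independent fair signs. Observe every stream through look $t$. If some stream has $p_t^i\le a_1$, let $I$ be the smallest such index. Pause stream $I$ permanently and continue the others.

The p-values of the other streams decrease to zero almost surely, so they are all eventually rejected. Stream $I$ is then rejected at level $a_1$, if it was not rejected earlier. In either case, its announced sign is a function of the data through look $t$.

As $\mu\to0$, the joint law of these data and $\xi$ converges in total variation to the law of null data independent of $\xi$. The probability that $I$ exists and receives the wrong sign therefore tends to

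$$\tfrac12\big[1-\{1-\Pr_0(p_t\le a_1)\}^n\big].$$

Letting $t\to\infty$ completes the proof. ∎

If $F(a)=a$ and $\alpha<1/2$, control under arbitrary pausing therefore requires $a_1\le-\log(1-2\alpha)/n$, which is about $2\alpha/n$. For large $n$, this is essentially the final level of Holm's procedure on the $2n$ one-sided hypotheses. The larger levels in Theorem 4 are possible because the sampling schedules are fixed in advance.
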